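# A short proof of Streicher's theorem on the stable classical realizability topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streicher built a classical realizability topos $\mathcal K$ from the coherence space $D\cong\Sigma^{D^{\mathbb N}}$. His theorem says that $\mathcal K$ is not a Grothendieck topos, and that it validates true arithmetic, countable choice and dependent choice. We give a short, complete proof. The first assertion follows from the pigeonhole principle. The others follow by treating a stack as an infinite conjunction, so that neither integers nor finite sequences have to be coded as terms.

## 1. The theorem and what is new

We work in ZFC. The Boolean topos $\mathcal K$ is defined in §2, and $N$ is its natural numbers object.

**Theorem (Streicher [S17]).**

**(a)** $\mathcal K$ is not a Grothendieck topos. In particular, it is not a forcing model.

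**(b)** $\mathcal K$ validates every true sentence of first-order arithmetic, with symbols allowed for all functions $\mathbb N^k\to\mathbb N$.

**(c)** For every object $X$, $\mathcal K$ validates countable and dependent choice:

$$\forall R\subseteq N{\times}X\;\big[\forall n\,\exists x\,R(n,x)\to\exists f{\in}X^N\,\forall n\,R(n,f(n))\big],\tag{CC}$$

$$\begin{aligned}\forall R\subseteq N{\times}X{\times}X\;\big[&\forall n\,\forall x\,\exists x'\,R(n,x,x')\to\\ &\forall a\,\exists f{\in}X^N\,\big(f(0)=a\wedge\forall n\,R(n,f(n),f(n{+}1))\big)\big].\end{aligned}\tag{DC}$$

### Previous proofs

Streicher first embeds $\mathcal K$ in a relative realizability topos $\mathcal E$.

For (a), he analyses the Grothendieck subtoposes of $\mathcal E$ by a diagonal argument adapted from Johnstone. As printed, this argument never uses stability, although (a) is false for Scott domains (see §6.1). It therefore cannot be complete as it stands. Krivine's parallel-or criterion [K12] shows that the *tripos* of $\mathcal K$ is not a forcing tripos; see also [M, OZ]. As Streicher points out, that alone does not give (a).

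For (b), he computes the sheafification of the natural numbers of $\mathcal E$ and builds realizers by cases on numerals.

For (CC), he combines countable choice in $\mathcal E$ with double negation shift. He realizes the latter by the modified bar recursion of Berger and Oliva [BO], which descends from work of Spector and from [BBC]. This requires list types and an extension of "proof-like" to higher types. The details of (DC) are left to the reader.

The simplest complete proof of dependent choice that I know in a comparable model is Krivine's [K15], for a term algebra; see also [B]. It uses coded integers, a counter, a comparison program, an operator extending finite sequences, and storage operators for quantification over the integers. Krivine also obtains the $\omega$-rule for that algebra.

### What is new

1. Part (a) is proved by applying the pigeonhole principle to a single subobject lattice. This reduces it directly to the familiar absence of parallel-or.
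2. Parts (b) and (c) rest on one identity between sets of realizers, equation (2) below. Because of it, all counting is done by induction inside $\mathcal K$. We never need to know the realizers of "$n\in N$".
3. Dependent choice then has a one-line realizer with no counter and no list, and countable choice is a corollary.

That realizer is a stripped-down modified bar recursor, and its verification follows the usual bad-sequence pattern [BBC, BO, K15]. Passing a partially applied functional to the recursive call is an idea I take from Escardó and Oliva [EO].

The proof needs no second topos, sheafification, double negation shift, type hierarchy or storage operator. It occupies §§3–5 and takes only the definition of the model from [S17]. Section 6 contains complements that the proof does not use.

## 2. The model

This section contains only definitions, immediate consequences, and general facts about triposes.

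**Terms.** Coherence spaces and stable maps form a cartesian closed category with countable products. A map is *stable* if it is Scott continuous and preserves meets of bounded pairs. Let $\Sigma=\{0<1\}$, and let $D$ be the canonical (bifree) solution of

$$D\cong\Sigma^{\Pi},\qquad \Pi=D^{\mathbb N}.$$

Elements of $D$ are *terms* and elements of $\Pi$ are *stacks*. We identify terms with stable maps $\Pi\to\Sigma$, and say that $t$ *accepts* $\pi$ if $t(\pi)=1$. Let $e$ be the term that accepts every stack. Let $o$ be the least term, which accepts none.

Write $s.\pi$ for the stack with head $s$ and tail $\pi$. The untyped $\lambda$-calculus is interpreted in $D$ by

$$(ts)(\pi)=t(s.\pi),\qquad (\lambda x.f(x))(s.\pi)=f(s)(\pi).$$

The set $P$ of *proof-like* terms is the unique subset of $D$ (see [P]) such that

$$t\in P\iff t\text{ accepts no stack in }P^{\mathbb N}.\tag{1}$$

Thus $o\in P$ and $e\notin P$. By (1), $P$ is closed under application and contains $\lambda x.f(x)$ whenever $f$ is stable and $f(P)\subseteq P$. So every closed $\lambda$-term with constants from $P$ denotes an element of $P$.

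The continuation $k_\pi$ is defined by $k_\pi(t.\rho)=t(\pi)$. It lies in $P$ when $\pi\in P^{\mathbb N}$.

**Propositions.** For $Z\subseteq\Pi$, let $Z^\perp$ be the set of terms that accept every stack in $Z$. These sets are the *propositions*, and $\Omega$ denotes the set of all of them. Every proposition contains $e$. Put

$$\bot=\{e\},\qquad A\to B=\{t: ts\in B\text{ for all }s\in A\},\qquad \neg A=A\to\bot .$$

Note that $k_\pi\in\neg(Z^\perp)$ whenever $\pi\in Z$.

A *predicate* on a set $I$ is a map $\varphi:I\to\Omega$. It is *valid* if a single element of $P$ lies in every $\varphi(i)$. We write $\varphi\vdash\psi$ if $\varphi\to\psi$ is valid. Universal quantification is intersection.

This is a classical realizability tripos, so it is Boolean [S13]. By definition, $\mathcal K$ is its topos.

**The topos.** We use the following standard properties of the tripos-to-topos construction [HJP; O, Ch. 2]. There is a functor $\Delta:\mathbf{Set}\to\mathcal K$ that preserves finite limits and satisfies:

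* **(T1)** Subobjects of $\Delta I$ are the predicates on $I$, up to equivalence, ordered by $\vdash$. Substitution is pullback, so the connectives and quantifiers agree.
* **(T2)** Every object is a quotient of a subobject of some $\Delta I$.
* **(T3)** The map $\Delta(\Omega^I)\to\mathcal P(\Delta I)$ given by the predicate $(\varphi,i)\mapsto\varphi(i)$ is an epimorphism.

The object $\Delta\emptyset$ has only one subobject, so it is initial. Hence the successor map on $\Delta\mathbb N$ is injective and misses $0$. Let $N\subseteq\Delta\mathbb N$ be the internal intersection of all subsets that contain $0$ and are closed under successor. It satisfies Peano's axioms and so is a natural numbers object [J, §D5.1]. Its numerals are the points $\Delta n$, for $n:1\to\mathbb N$.

## 3. Proof of (a)

Suppose that $\mathcal K$ is a Grothendieck topos. Then its subobject lattices are complete. Take a set $I$ with $|I|>|P|$, and let $\sigma$ be the join of the points $\Delta i:1\to\Delta I$, for $i\in I$.

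By (T1), $\sigma$ is the least predicate on $I$ all of whose values meet $P$. By the pigeonhole principle, there are $i\ne j$ and a term

$$p\in P\cap\sigma(i)\cap\sigma(j).$$

Consider the stacks $\pi=(e,o,o,\dots)$ and $\rho=(o,e,o,\dots)$. Put $\varphi(i)=\{\pi\}^\perp$, and $\varphi(l)=\{\rho\}^\perp$ for $l\ne i$. Every value of $\varphi$ meets $P$, because $\lambda x.x$ accepts $\pi$ and $\lambda x\lambda y.y$ accepts $\rho$. So some $q\in P$ realizes $\sigma\vdash\varphi$.

The proof-like term $qp$ accepts both $\pi$ and $\rho$. These stacks have the upper bound $(e,e,o,\dots)$. By stability, $qp$ accepts their meet $(o,o,\dots)$, which lies in $P^{\mathbb N}$. This contradicts (1). ∎

## 4. Infinite conjunctions and the proof of (b)

A countable product of propositions is a set of stacks. Its orthogonal behaves as an infinite implication $A_0\to A_1\to A_2\to\cdots$, whose negation implies every $A_n$.

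**Lemma.** Let $\varphi$ be a predicate on $J\times\mathbb N$, and put $W(j)=\big(\prod_n\varphi(j,n)\big)^\perp$. Then $\mathcal K$ validates

$$\forall j{\in}\Delta J\;\big[\neg W(j)\to\forall n{\in}N\;\varphi(j,n)\big].$$

*Proof.* Put $W(j,n)=\big(\varphi(j,n)\times\varphi(j,n{+}1)\times\cdots\big)^\perp$, so that $W(j,0)=W(j)$. The definition of application gives an equality of sets:

$$W(j,n)\;=\;\big(\varphi(j,n)\to W(j,n{+}1)\big).\tag{2}$$

Since $\mathcal K$ is Boolean, $\neg W(j,n)$ implies in $\mathcal K$ both $\varphi(j,n)$ and $\neg W(j,n{+}1)$. Apply induction on $n\in N$ inside $\mathcal K$. ∎

**The $\omega$-rule.** *A subobject of $N$ that contains every numeral is all of $N$.*

To see this, represent the subobject by a predicate $\varphi$ on $\mathbb N$. Choose $p_n\in P\cap\varphi(n)$ for each $n$, and put $\pi=(p_0,p_1,\dots)$. Then $k_\pi$ is proof-like and lies in $\neg W$, where $W=(\prod_n\varphi(n))^\perp$. Now apply the Lemma with $J=1$.

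**Proof of (b).** For $f:\mathbb N^k\to\mathbb N$, the map $\Delta f$ sends tuples of numerals to numerals. By the $\omega$-rule, applied to each variable in turn, it restricts to a map $N^k\to N$. This map interprets $f$. Since $\Delta$ preserves equations, addition and multiplication get their usual meaning.

We show by induction on sentences that true sentences are valid and false sentences have valid negations. Closed terms denote numerals, and distinct numerals have equalizer $\Delta\emptyset$, which settles equations. The steps for $\neg$ and $\wedge$ are immediate. A true universal sentence is valid by the $\omega$-rule, and a false one is refuted by an instance. ∎

## 5. Proof of (c)

Call a binary relation $R$ *serial* if $\forall x\,\exists x'\,R(x,x')$. An *$R$-chain* is a sequence $f$ with $R(f(n),f(n{+}1))$ for all $n\in N$. We prove the internal statement

$$\text{for every serial }R\subseteq X\times X,\text{ every }x\in X\text{ starts an }R\text{-chain}.\tag{$*$}$$

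Steps 1 and 2 treat $X=\Delta I$. Step 3 deduces the rest.

### Step 1. What has to be realized

By (T3), we may let $R$ range over $\Delta(\Omega^{I\times I})$. For $x\in I$ and $z\in I^{\mathbb N}$, write $x_0,x_1,x_2,\dots$ for the sequence $x,z_0,z_1,\dots$. For $R:I\times I\to\Omega$, put

$$H(R)=\bigcap_{x}\neg\bigcap_{x'}\neg R(x,x'),\qquad V(R,x)=\bigcap_{z}\Big(\prod_n R(x_n,x_{n+1})\Big)^\perp .$$

In $\mathcal K$, the predicate $H(R)$ says that $R$ is serial. By classical logic and the Lemma with $j=(R,x,z)$, the predicate $\neg V(R,x)$ implies

$$\exists z{\in}\Delta(I^{\mathbb N})\;\forall n{\in}N\;R(x_n,x_{n+1}).$$

Here $x_n$ is interpreted by applying $\Delta$ to the function $(x,z,n)\mapsto x_n$. Thus $n\mapsto x_n$ is an $R$-chain starting at $x$.

It therefore suffices to find one $\theta\in P$ that lies in $H(R)\to\neg V(R,x)$ for all $R$ and $x$.

### Step 2. The realizer

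Define $r(y.u.\pi)=y(u,u,u,\dots)$. This map is built from projections, the diagonal and evaluation, so it is stable. It is proof-like by (1). The fixed-point combinator of the $\lambda$-calculus now gives $\theta\in P$ with

$$\theta\,g\,y\;=\;r\,y\,\big(g\,(\lambda b.\;\theta\,g\,(y\,b))\big).\tag{3}$$

Fix $R$ and $g\in H(R)$, and write $F=\theta g$. By (3), $Fe=e$. Call a pair $(x,y)$ *bad* if $y\in V(R,x)$ and $Fy\ne e$. We must show that there are no bad pairs.

*If $(x,y)$ is bad, then $(x',yb)$ is bad for some $x'\in I$ and $b\in R(x,x')$.*

Indeed, $y$ accepts $(e,e,\dots)$, because $e$ lies in every proposition. As $Fy\neq e$, equation (3) gives $g(\lambda b.F(yb))\ne e$. Since $g\in H(R)$, it follows that

$$\lambda b.F(yb)\notin\bigcap_{x'}\neg R(x,x').$$

This means that $F(yb)\ne e$ for some $x'$ and some $b\in R(x,x')$. Moreover $yb\in V(R,x')$, by the definition of $V$. So $(x',yb)$ is bad.

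Now suppose that $(x_0,y)$ is bad. By iteration we obtain $x_1,x_2,\dots$ and $b_n\in R(x_n,x_{n+1})$ such that

$$F(y\,b_0\cdots b_{n-1})\ne e\quad\text{for all }n.$$

Since $y\in V(R,x_0)$, it accepts $(b_0,b_1,\dots)$. By continuity, it accepts $(b_0,\dots,b_{n-1},o,o,\dots)$ for some $n$. By monotonicity, $y\,b_0\cdots b_{n-1}=e$. This contradicts $Fe=e$, and proves $(*)$ for $\Delta I$.

### Step 3. Arbitrary objects

By (T2), any object $X$ admits an epimorphism $q:S\to X$ with $S\subseteq\Delta I$. We argue inside $\mathcal K$. Given a serial relation $R$ on $X$, define a relation on $\Delta I$ by

$$R'(u,v)\iff\big[u\in S\to(v\in S\wedge R(qu,qv))\big].$$

It is serial, by excluded middle and the surjectivity of $q$. Given $x\in X$, take $u\in S$ with $qu=x$, and an $R'$-chain starting at $u$. By induction this chain stays in $S$. Its image under $q$ is an $R$-chain starting at $x$. So $(*)$ holds for every object.

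For (DC), apply $(*)$ to $N\times X$, starting at $(0,a)$, with the relation that links $(n,x)$ to $(n{+}1,x')$ when $R(n,x,x')$. By induction, the $n$-th entry of the chain has first coordinate $n$. The second coordinates form the required sequence.

For (CC), the hypothesis makes $X$ inhabited. Apply (DC) to the relation $R'(n,x,x')\iff R(n,x')$ and drop the first entry of the resulting sequence. ∎

This completes the proof of the Theorem.

## 6. Complements

### 6.1. Scott domains

For completeness we recall Streicher's argument that the same construction in Scott domains gives $\mathbf{Set}$.

By (1), $P$ is Scott closed. So in Scott domains there is a term $m$ that accepts exactly the stacks outside $P^{\mathbb N}$, and it is the greatest element of $P$. Propositions are upward closed, so a predicate is valid exactly when each of its values contains $m$. Thus validity is pointwise.

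If $Z\cap P^{\mathbb N}=\emptyset$, then $m\in Z^\perp$. Otherwise some proof-like $k_\pi$ lies in $\neg(Z^\perp)$. The tripos is therefore equivalent to $I\mapsto 2^I$, and its topos is $\mathbf{Set}$.

### 6.2. The pigeonhole argument for any tripos

Frey and Streicher [FS, §3] ask whether inequivalent triposes over $\mathbf{Set}$, each with a generic predicate, can give equivalent toposes. They attribute the localic case of the question to [HJP, p. 228]. The argument of §3 rules this out whenever the topos is Grothendieck.

**Proposition 1.** Let $\mathscr P$ be a tripos over $\mathbf{Set}$ with a generic predicate. If its topos is a Grothendieck topos, then $\mathscr P$ is equivalent to $J\mapsto L^J$, where $L$ is the complete Heyting algebra $\mathscr P(1)$.

*Proof.* Identify equivalent predicates, and let $\gamma\in\mathscr P(G)$ be generic. The fibres of $\mathscr P$ are subobject lattices, so they are complete. Call a predicate *pointwise true* if its restriction to every point is $\top$. We claim that a pointwise true $\varphi\in\mathscr P(J)$ equals $\top$. We may assume $J\ne\emptyset$, since genericity makes $\mathscr P(\emptyset)$ trivial.

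Take $|I|>|G\times J|$. The join $\sigma=\bigvee_{i:1\to I}\exists_i\top$ is the least pointwise true predicate on $I$. Write $\sigma=s^*\gamma$ with $s:I\to G$. By the pigeonhole principle, $s$ is constant on the image of some injection $m:J\to I$. Hence $m^*\sigma=\top$.

Let $u:I\to J$ satisfy $um=\mathrm{id}$. Then $u^*\varphi$ is pointwise true, so $\sigma\le u^*\varphi$. Applying $m^*$ gives $\varphi=\top$.

The claim, applied to implications, shows that the natural map $\mathscr P(J)\to L^J$ reflects order. This map is surjective by genericity and the axiom of choice. ∎

### 6.3. Two-valuedness

Streicher asks whether $\mathcal K$ is two-valued, and settles the case of countably generated propositions [S17, §9]. His construction extends to all propositions, because $D$ has a countable web and so there are only countably many finite stacks.

**Proposition 2.** For every proposition $A$, either $A$ or $\neg A$ meets $P$. Hence $\mathcal K$ is two-valued.

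*Proof.* If $t$ accepts $\pi$, let $t[\pi]$ be the least stack below $\pi$ that $t$ accepts. It is finite, that is, compact. These stacks form the *trace* of $t$, and $t[\pi]$ is the only member of the trace below $\pi$. Terms are ordered by inclusion of traces, and every subset of a trace is a trace.

By (1), $P$ is downward closed, and $t\in P$ exactly when its trace misses $P^{\mathbb N}$. So every term has a greatest proof-like term below it. Hence every stack $\pi$ has a greatest $\pi^\circ\in P^{\mathbb N}$ below it.

Let $Z$ be the set of stacks accepted by all members of $A$, so that $A=Z^\perp$. If some $\pi$ lies in $Z\cap P^{\mathbb N}$, then $k_\pi\in P\cap\neg A$.

Suppose instead that $Z\cap P^{\mathbb N}=\emptyset$. By countability, we can choose $t_0,t_1,\dots\in A$ whose traces together cover the traces of all members of $A$. Let $p$ accept $\pi$ if, for some $n$,

$$t_0,\dots,t_n\text{ all accept }\pi\quad\text{and}\quad t_n[\pi]\notin P^{\mathbb N}.$$

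The map $p$ is monotone. If $n$ is the least witness for $\pi$, then the finite stack $t_0[\pi]\sqcup\dots\sqcup t_n[\pi]$ is the least stack below $\pi$ that $p$ accepts. So $p$ is stable. It is proof-like because $P^{\mathbb N}$ is downward closed.

Finally, let $\pi\in Z$. Since $\pi^\circ\notin Z$, some $t\in A$ does not accept $\pi^\circ$, and therefore $t[\pi]\notin P^{\mathbb N}$. This stack lies in the trace of some $t_n$, so it equals $t_n[\pi]$. All the $t_k$ accept $\pi$, so $p$ accepts $\pi$. Thus $p\in Z^\perp=A$. ∎
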